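# LIFSHITZ TAILS FOR SUPERCRITICAL PERCOLATION ON TRANSITIVE GRAPHS

Claude

*Autonomous unpublished manuscript*

We study the Laplacian of Bernoulli bond percolation on a unimodular transitive graph in the whole supercritical regime $p_c<p<1$. If the graph grows exponentially, we prove that the integrated density of states has a Lifshitz tail with exponent $1/2$, and we determine its logarithm up to constant factors in terms of the isoperimetric profile. The order $E^{-1/2}$, familiar from subcritical graphs, is correct if and only if the graph is nonamenable. On the lamplighter graph the order is $(E|\ln E|)^{-1/2}$. We also determine the annealed return probability on infinite clusters, and give upper and lower bounds for graphs of any growth.

**1. Introduction.** Small eigenvalues of a graph Laplacian detect bottlenecks. In a random graph, bottlenecks of every size occur with some small density, and the integrated density of states near $E=0$ records which of them are the most likely. Khorunzhiy, Kirsch and Müller [12] showed that subcritical Erdős–Rényi graphs have a Lifshitz tail with exponent $1/2$, caused by clusters that are paths. The same holds for subcritical percolation on $\mathbb Z^d$ [13] and on amenable Cayley graphs [2]. It was asked in [12] what happens once a giant cluster is present.

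The supercritical answer is known at two geometric extremes. On $\mathbb Z^d$, Müller and Stollmann [17] used the heat-kernel bounds of [3] to show that the Lifshitz tail gives way to a van Hove power law. On nonamenable transitive graphs, Hermon and Hutchcroft [10] proved anchored expansion and return probabilities of order $\exp(-t^{1/3})$, which corresponds to the exponent $1/2$. Heydenreich, Müller and Terveer [11] recently established this exponent for supercritical Erdős–Rényi graphs.

Between these extremes lie the amenable graphs of superpolynomial growth, such as the Cayley graphs of lamplighter groups, solvable Baumslag–Solitar groups and most polycyclic groups. Neither block renormalization nor expansion is available there. Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion [8] have now bounded the size distribution of finite supercritical clusters on all transitive graphs. That bound does not determine the spectral tail, because a small eigenvalue depends on the resistance of a trap as well as on its volume.

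In this paper we determine the tail on every unimodular transitive graph of exponential growth; see Theorem 2.4. The dominant trap is a large set with small boundary, joined to an infinite cluster by a single long path. On amenable graphs it can be much more likely than a path alone. The main new ingredient is an exponential bound for the resistance of a trap. Remark 2.6 outlines the proof and says what remains open.

**2. Model and result.** Let $G$ be an infinite, connected, vertex-transitive graph with vertex set $V$, finite degree $d$ and a fixed vertex $o$. We assume that $G$ is unimodular, as are all Cayley graphs and all amenable transitive graphs [15], and that its percolation threshold satisfies $p_c<1$. We write $B_r(x)$ for balls and $|B_r|$ for their volume. The graph has *exponential growth* if $|B_r|\ge e^{cr}$ for some $c>0$.

Under $\mathbb P_p$, each edge is open independently with probability $p$, and $\omega$ is the set of open edges. We write $\mathcal C(o)$ for the cluster of $o$, $\mathcal I$ for the union of the infinite clusters, and $\theta:=\mathbb P_p\{o\in\mathcal I\}$. For $K\subset V$, let $\partial K$ be the set of edges with exactly one endpoint in $K$, and let $\partial_\omega K:=\partial K\cap\omega$. We call $K$ *$\omega$-connected* if the open edges inside $K$ connect it.

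Constants $c,C\in\,]0,\infty[$ may change from line to line. They depend only on $G$, $p$ and fixed parameters. We write $a\asymp b$ for $cb\le a\le Cb$.

DEFINITION 2.1. The *percolation Laplacian* $\Delta_\omega$ is the bounded operator on $\ell^2(V)$ with quadratic form
$$\mathcal D(\varphi):=\sum_{[x,y]\in\omega}|\varphi(x)-\varphi(y)|^2.\tag{2.1}$$
Its *integrated density of states* is
$$\sigma_p(E):=\mathbb E_p\langle\delta_o,1_{[0,E]}(\Delta_\omega)\delta_o\rangle.\tag{2.2}$$
We denote by $\sigma_p^\infty(E)$ the same expectation restricted to the event $o\in\mathcal I$.

REMARK 2.2. (i) The kernel of $\Delta_\omega$ is spanned by the indicator functions of the finite clusters. Hence $\sigma_p^\infty(E)\le\sigma_p(E)-\sigma_p(0)$. The function $\sigma_1$ belongs to the Laplacian $\Delta_G$ of $G$ itself.

(ii) By unimodularity, $\tau(A):=\mathbb E_p\langle\delta_o,A\delta_o\rangle$ is a finite trace on the von Neumann algebra of bounded equivariant random operators [1, Section 5]. In particular, if $P,Q\le R$ are projections and the ranges of $P$ and $Q$ intersect trivially, then
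$$\tau(P)+\tau(Q)\le\tau(R).\tag{2.3}$$

The geometry enters through the isoperimetric profile
$$\Phi(n):=\min\{|\partial K|:K\text{ finite and connected},\ |K|\ge n\},\qquad n\ge1,\tag{2.4}$$
and the two functions
$$\Psi(E):=\inf_{n\ge1}\Big\{\Phi(n)+\frac1{nE}\Big\},\qquad F(r):=\inf\{n\ge1:\Phi(n)\le n/r\}.\tag{2.5}$$
Here $\inf\emptyset=\infty$. We need the following known facts.

LEMMA 2.3. (i) *One has $\Phi(n)\le2dn$, and hence $\Psi(E)\le CE^{-1/2}$ for $E\le1$.*

(ii) *If $|B_r|\ge cr^D$ for all $r$, then $\Phi(n)\ge cn^{1-1/D}$. If $G$ has exponential growth, then $\Phi(n)\ge cn/\ln(2n)$.*

(iii) *Either*
$$|B_r|\ge cr^8\quad\text{for all }r,\tag{2.6}$$
*or $|B_r|\asymp r^D$ for an integer $D\in[2,7]$. In both cases $\Phi(n)\ge c\sqrt n$.*

Part (i) is immediate. Part (ii) follows from the inequality $|\partial K|\ge|K|/(2\rho)$, where $\rho$ is the least radius with $|B_\rho|\ge2|K|$ [6, 14]. Part (iii) is the Gromov–Trofimov theorem [20, 21], since linear growth would force $p_c=1$.

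Our main result is the following.

THEOREM 2.4. *Let $G$ have exponential growth and let $p\in\,]p_c,1[$. Then, for all sufficiently small $E>0$,*
$$-\ln[\sigma_p(E)-\sigma_p(0)]\asymp\Psi(E).\tag{2.7}$$
*In particular, $\sigma_p$ has a Lifshitz tail with exponent $1/2$:*
$$\lim_{E\downarrow0}\frac{\ln|\ln[\sigma_p(E)-\sigma_p(0)]|}{\ln E}=-\frac12.\tag{2.8}$$
*Moreover, for all sufficiently large $t$,*
$$-\ln\mathbb E_p\big\{1_{\{o\in\mathcal I\}}\langle\delta_o,e^{-t\Delta_\omega}\delta_o\rangle\big\}\asymp\inf_{n\ge1}\big\{\Phi(n)+\sqrt{t/n}\big\}.\tag{2.9}$$

We deduce it from bounds that require no growth assumption.

THEOREM 2.5. *Let $p\in\,]p_c,1[$ and $\gamma\in\,]0,1[$. Then, for all sufficiently small $E>0$,*
$$e^{-C\Psi(E)}+c\,\sigma_1(cE)\le\sigma_p^\infty(E)\le\sigma_p(E)-\sigma_p(0)\le Ce^{-c\Psi(E)}+CF(cE^{-1/2})^{-\gamma}.\tag{2.10}$$

REMARK 2.6. (i) Theorem 2.5 is the combination of Lemmas 3.1 and 4.1. A set of $n$ vertices behind a path of length $\ell$ has an eigenvalue of order $1/(n\ell)$, and it can be created with probability $e^{-C(\Phi(n)+\ell)}$. This gives the lower bound. For the upper bound we show that no trap is cheaper: volume $n$ costs $\Phi(n)$ (Lemma 5.1), and resistance $\ell$ costs $\ell$ (Lemma 5.3). The difficulty in the second statement is that a long neck may be folded into a region whose boundary is much smaller than $\ell$.

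(ii) If $G$ is nonamenable, then $\Phi(n)\asymp n$ and $\Psi(E)\asymp E^{-1/2}$. This case is close to the results of [10]. If $G$ is amenable, there are connected sets $K$ with $|\partial K|/|K|$ arbitrarily small. At $E=(|K||\partial K|)^{-1}$ one has $\sqrt E\,\Psi(E)\le2\sqrt{|\partial K|/|K|}$. So, among graphs of exponential growth, the order $E^{-1/2}$ characterizes nonamenability.

(iii) Consider the standard Cayley graph of the lamplighter group $\mathbb Z_2\wr\mathbb Z$. The elements whose walker and lit lamps lie in $\{1,\dots,r\}$ form a connected set with $r2^r$ vertices and $2^{r+1}$ boundary edges. With Lemma 2.3 this gives $\Phi(n)\asymp n/\ln(2n)$. Hence (2.7) has order $(E|\ln E|)^{-1/2}$, and (2.9) has order $(t/\ln t)^{1/3}$. On the graph itself the latter order is $t^{1/3}$ [19]. Thus every $p\in\,]p_c,1[$ changes the decay of the annealed return probability.

(iv) For polynomial growth of degree $D$, one has $F(r)\ge cr^D$ and $\sigma_1(E)\asymp E^{D/2}$. Then (2.10) gives the van Hove exponent $D/2$, as in [17]. For intermediate growth, the two sides of (2.10) match on the logarithmic scale whenever $-\ln\sigma_1(E)$ and $\ln F(E^{-1/2})$ do, that is, whenever Cheeger's inequality is sharp for $G$. We have not been able to replace $F$ by $\sigma_1$ in general. We do not identify the constants in (2.7), and we do not treat $p=p_c$.

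(v) Several ingredients are due to others. The bound on finite clusters contained in Lemma 5.1 is the theorem of [8]. Lemma A.1 is a version of its main step, and the idea of growing seeds in its proof comes from there. Anchored isoperimetric inequalities for clusters go back to [4, 18]; we need a form without logarithmic loss and claim no priority for that statement. Lemma A.2 is taken from [9]. Discarding poorly expanding sets before applying Cheeger's inequality follows [22], and the heat-kernel step is Nash's argument as in [5]. To our knowledge, Lemmas 5.2 and 5.3 and the amenable case of Theorem 2.4 are new.

**3. Estimate from above.** We single out two kinds of exceptional vertices. Let $c_0$ be the constant of Lemma 5.1.

- A vertex is *$n$-enclosed* if it lies in a finite $\omega$-connected set $K$ with $|K|\ge n$ and $|\partial_\omega K|\le c_0\Phi(|K|)$.
- A vertex $x$ is *$(n,\ell)$-resistive* if it lies in an $\omega$-connected set $S$ with $|S|\le n$ and $\partial_\omega S\ne\emptyset$, such that the effective resistance in $\omega$ between $x$ and $S^c$ exceeds $\ell$.

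If $x$ is not resistive, then for each $\omega$-connected $S\ni x$ with $|S|\le n$ and $\partial_\omega S\ne\emptyset$, Dirichlet's principle gives
$$|\varphi(x)|^2\le\ell\,\mathcal D(\varphi)\quad\text{for all $\varphi$ supported in }S.\tag{3.1}$$

LEMMA 3.1. *The last inequality in (2.10) holds.*

PROOF. Fix $\varepsilon\in\,]0,1[$, to be chosen below in terms of $\gamma$, $d$ and $c_0$. We select $n$ and $\ell$ with $n\ell=\varepsilon/E$, and let $\mathcal B$ be the set of vertices that are enclosed or resistive.

If (2.6) holds, take $n:=2/(E\Psi(E))$ and $\ell:=\varepsilon\Psi(E)/2$. For small $E$ we have $n\ge1$, and (2.5) gives $\Phi(n)\ge\Psi(E)/2$. From $\Phi(m)\ge cm^{7/8}$ we get $\Psi(E)\ge cE^{-7/15}$ and $n\le CE^{-8/15}$. Lemmas 5.1 and 5.3 therefore yield
$$\mathbb P_p\{o\in\mathcal B\}\le Ce^{-c\Psi(E)}.\tag{3.2}$$

If (2.6) fails, take $n=\ell$. Then no vertex is resistive, and Lemma 5.1 gives $\mathbb P_p\{o\in\mathcal B\}\le2\exp(-cE^{-1/4})$. In this case some ball of radius between $R$ and $2R$ has boundary-to-volume ratio at most $C/R$, so $F(r)\le Cr^D$. The probability is thus bounded by the last term of (2.10).

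*Finite clusters.* Suppose that $\mathcal C(o)$ is finite and $o\notin\mathcal B$. Then $|\mathcal C(o)|<n$. Let $\varphi$ be a function on $\mathcal C(o)$ and let $y\ne o$ be a vertex of this cluster. Apply (3.1) to $(\varphi-\varphi(y))1_S$, where $S$ is the $\omega$-component of $o$ in $\mathcal C(o)\setminus\{y\}$. This gives $|\varphi(o)-\varphi(y)|^2\le\ell\mathcal D(\varphi)$. If $\varphi$ is orthogonal to the constants, it follows that $\|\varphi\|^2\le n\ell\mathcal D(\varphi)$. So the cluster has no eigenvalue in $]0,E]$, and
$$\sigma_p(E)-\sigma_p(0)\le\mathbb P_p\{o\in\mathcal B\}+\sigma_p^\infty(E).\tag{3.3}$$

*A Faber–Krahn inequality.* Put $r:=\sqrt{\varepsilon/E}$ and fix a finite $v$ with $1\le v\le F(r)$. We claim that every $f\ge0$ supported on fewer than $v$ vertices of $\mathcal I\setminus\mathcal B$ satisfies
$$\mathcal D(f)\ge\lambda\|f\|^2,\qquad\lambda:=\frac E{C_1\varepsilon},\quad C_1:=\frac{4d}{c_0^2}+4.\tag{3.4}$$

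For $t\ge0$, let $L_t$ be the union of those $\omega$-components of $\{f>t\}$ that have at least $n$ vertices. Set $g:=\int_0^\infty1_{L_t}\,dt$. The sets $L_t$ decrease, and $0\le g\le f$. An open edge leaving $L_t$ also leaves $\{f>t\}$, so $\mathcal D(g)\le\mathcal D(f)$.

Each component $K$ of $L_t$ has $|\partial_\omega K|>c_0\Phi(|K|)\ge c_0|K|/r$, because its vertices are not enclosed and $|K|<v$. The co-area formula and the Cauchy–Schwarz inequality give
$$\frac{c_0}r\|g\|^2\le\sum_{[x,y]\in\omega}|g(x)^2-g(y)^2|\le\sqrt{2d\,\mathcal D(f)}\,\|g\|.$$

If $f(x)>g(x)=:t$, let $S$ be the $\omega$-component of $x$ in $\{f>t\}$. Then $|S|<n$ and $g=t$ on $S$. The sets $S$ obtained in this way partition $\{f>g\}$. Applying (3.1) to $(f-t)1_S$ at each vertex of $S$, we find
$$\sum_{y\in S}(f-g)(y)^2\le n\ell\sum_{[y,y']\in\omega\text{ meeting }S}|f(y)-f(y')|^2.$$
An edge meets at most two of these sets, so $\|f-g\|^2\le2n\ell\,\mathcal D(f)$. Since $\|f\|^2\le2\|g\|^2+2\|f-g\|^2$, this proves (3.4).

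*Infinite clusters.* Let $H$ be the compression of $\Delta_\omega$ to $\ell^2(\mathcal I\setminus\mathcal B)$. For $x\in\mathcal I\setminus\mathcal B$, the function $u_t:=e^{-tH}\delta_x$ is nonnegative and has $\ell^1$-norm at most one.

Suppose that $\|u_t\|^2>4/v$ and put $s:=\|u_t\|^2/4$. Then $(u_t-s)_+$ has fewer than $v$ points in its support, and its squared norm is at least $\|u_t\|^2-2s=\|u_t\|^2/2$. By (3.4),
$$\frac{d}{dt}\|u_t\|^2=-2\mathcal D(u_t)\le-\lambda\|u_t\|^2.$$
Hence $\|u_t\|^2\le4/v$ at time $t=\lambda^{-1}\ln v$. Choose $\varepsilon$ so that $2C_1\varepsilon\le1-\gamma$. The projection $P':=1_{[0,E]}(H)$ then obeys
$$\langle\delta_x,P'\delta_x\rangle\le e^{2tE}\|u_t\|^2\le4v^{-\gamma}.\tag{3.5}$$

Let $\chi$ and $\chi'$ be the projections onto $\ell^2(\mathcal I)$ and $\ell^2(\mathcal I\setminus\mathcal B)$, and let $P:=\chi1_{[0,E]}(\Delta_\omega)$. We have $\mathcal D(\varphi)\le E\|\varphi\|^2$ on the range of $P$, and the strict opposite inequality for nonzero $\varphi$ in the range of $\chi'-P'$. So (2.3) applies and gives
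$$\sigma_p^\infty(E)=\tau(P)\le\tau(\chi-\chi')+\tau(P')\le\mathbb P_p\{o\in\mathcal B\}+4v^{-\gamma}.$$
Let $v\uparrow F(r)$ and insert the result into (3.3). □

**4. Estimate from below.** We now construct the dominant traps, and compare the infinite clusters with $G$.

LEMMA 4.1. *Let $p\in\,]p_c,1[$. For all sufficiently small $E>0$,*
$$\sigma_p^\infty(E)\ge e^{-C\Psi(E)}\qquad\text{and}\qquad\sigma_p^\infty(E)\ge\frac\theta2\,\sigma_1(\theta E/2).\tag{4.1}$$

PROOF. Let $\chi$ and $P$ be as above. Choose $n$ with $\Phi(n)+1/(nE)\le2\Psi(E)$, and a connected set $K$ with $|K|\ge n$ and $|\partial K|=\Phi(n)$. Put $\ell:=\lceil8/(\theta nE)\rceil$. Then $|\partial K|+\ell\le C\Psi(E)$, and $|K|\le C|\partial K|^2$ by Lemma 2.3(iii).

Let $K_\ell$ be the set of vertices at distance less than $\ell$ from $K$. At most $|\partial K|d^\ell$ vertices lie at distance exactly $\ell$. An infinite open path from $K$ leaves $K_\ell$ for the last time through one of them. So one of these vertices, $y$, is connected to infinity outside $K_\ell$ with probability at least $\theta/(|\partial K|d^\ell)$. Let $y_0,\dots,y_\ell=y$ be a shortest path from $K$ to $y$. Consider the following events.

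(a) The cluster $K'$ of $y_0$ inside $K$ has at least $\theta|K|/4$ vertices.

(b) The edges of the path are open, and all other edges that belong to $\partial K$ or meet $\{y_1,\dots,y_{\ell-1}\}$ are closed.

(c) The vertex $y$ is connected to infinity outside $K_\ell$.

They depend on disjoint sets of edges. By Lemma A.2, their intersection has probability at least $e^{-C\Psi(E)}$.

On this intersection, let $\varphi=1$ on $K'$, $\varphi(y_j)=1-j/\ell$, and $\varphi=0$ elsewhere. This function is supported in $\mathcal I$, and $\mathcal D(\varphi)=1/\ell\le\frac E2\|\varphi\|^2$. Therefore $\langle\varphi,P\varphi\rangle\ge\|\varphi\|^2/2$, which implies
$$\sum_{x\in K\cup\{y_1,\dots,y_\ell\}}\langle\delta_x,P\delta_x\rangle\ge\frac12.$$
Taking expectations gives $2(|K|+\ell)\sigma_p^\infty(E)\ge e^{-C\Psi(E)}$. The prefactor is at most $C\Psi(E)^2$, so the first bound follows.

For the second, let $Q:=1_{[0,\theta E/2]}(\Delta_G)$, which is deterministic. Since $\chi\le P+\Delta_\omega/E\le P+\Delta_G/E$, we have
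$$\theta\,\tau(Q)=\tau(Q\chi Q)\le\tau(P)+\frac\theta2\,\tau(Q).\qquad\square$$

This completes the proof of Theorem 2.5.

PROOF OF THEOREM 2.4. By Lemma 2.3, $F(r)\ge e^{cr}/2$ and, for small $E$,
$$c(E|\ln E|)^{-1/2}\le\Psi(E)\le CE^{-1/2}.\tag{4.2}$$
So the last term in (2.10) is at most $Ce^{-c\Psi(E)}$. This proves (2.7), also with $\sigma_p^\infty(E)$ in place of $\sigma_p(E)-\sigma_p(0)$. Then (2.8) follows from (4.2).

The expectation in (2.9) equals $\int e^{-tE}\,d\sigma_p^\infty(E)$. For every $E>0$ it lies between $e^{-tE}\sigma_p^\infty(E)$ and $\sigma_p^\infty(E)+e^{-tE}$. Put
$$\Xi(t):=\inf_{E>0}\{tE+\Psi(E)\}=\inf_{n\ge1}\{\Phi(n)+2\sqrt{t/n}\}.$$
This function tends to infinity and is at most $Ct^{1/3}$. In the lower bound take a nearly optimal $E$. In the upper bound take $E=\Xi(t)/(2t)$, for which $\Psi(E)\ge\Xi(t)/2$. Both choices tend to zero as $t\to\infty$, and (2.9) follows. □

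**5. Isoperimetry and resistance of clusters.** Throughout this section $p\in\,]p_c,1[$.

We use a counting inequality from the theory of graph algorithms. Let $Y$ be a set of vertices in a finite graph. A connected set $K\ni o$ disjoint from $Y$ is called *$Y$-important* if every strictly larger connected set disjoint from $Y$ has strictly more boundary edges. Then
$$\sum_{K\ Y\text{-important}}4^{-(\text{number of boundary edges of }K)}\le1.\tag{5.1}$$
The notion is due to Marx [16], and (5.1) is proved in [7, Section 8.2].

LEMMA 5.1. *There are $c_0,c>0$ such that, for all $n\ge1$,*
$$\mathbb P_p\{o\text{ is $n$-enclosed}\}\le2e^{-c\Phi(n)}.$$
*In particular, $\mathbb P_p\{|\mathcal C(o)|=n\}\le2e^{-c\Phi(n)}$.*

PROOF. Fix $\eta>0$ such that $p_1:=p-2\eta>p_c$ and $\beta:=\eta/(4(1-p))\le1$. Give the edges independent uniform labels in $[0,1]$, and let $\omega$ consist of the edges with label at most $p$. Fix a finite set $\Lambda\ni o$. Importance will refer to the graph of open edges meeting $\Lambda$.

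Let $K$ be connected with $o\in K\subset\Lambda$, and put $w(K):=\mathbb P_p\{\mathcal C(o)=K\}$. Let $T\subset\partial K$. For $W\subset\Lambda\setminus K$, denote by $t(W)$ the number of edges of $T$ that end in $W$. Denote by $\operatorname{out}(W)$ the number of open edges from $W$ to $V\setminus(K\cup W)$. Define
$$I(K,T):=\{\operatorname{out}(W)>t(W)\text{ for all }W\subset\Lambda\setminus K\text{ with }t(W)>0\}.$$
This event is increasing and depends only on edges that do not meet $K$.

If $K$ is $\Lambda^c$-important and $\partial_\omega K=T$, then $I(K,T)$ occurs. Indeed, discard the $\omega$-components of $W$ that $T$ does not meet. This preserves $t(W)$ and does not increase $\operatorname{out}(W)$. Now $K\cup W$ is $\omega$-connected and has $|T|-t(W)+\operatorname{out}(W)$ open boundary edges, a number that must exceed $|T|$. Consequently
$$\mathbb P\{K\text{ is $\Lambda^c$-important},\ \partial_\omega K=T\}\le w(K)\Big(\frac p{1-p}\Big)^{|T|}\mathbb P\{I(K,T)\}.\tag{5.2}$$

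Let $Y$ be the set of vertices joined to $\Lambda^c$ by edges with label at most $p_1$. Let $Y_K$ be the corresponding set in $G\setminus K$, and let $\mathcal Z$ be the set of edges between $K$ and $Y_K$. For $T'\subset\mathcal Z\setminus T$, consider the event that

- $K$ is $\omega$-connected and $I(K,T)$ occurs;
- the labels on $T$ lie in $]p-\eta,p]$, those on $T'$ lie in $]p_1,p-\eta]$, and all other edges of $\partial K$ are closed.

On this event $Y=Y_K$. Moreover, $K$ is $Y$-important. To see this, let $K\cup W$ be a strictly larger $\omega$-connected set disjoint from $Y$. All edges of $T'$ remain in its boundary, and $t(W)>0$. So it has $|T|+|T'|-t(W)+\operatorname{out}(W)>|T|+|T'|$ open boundary edges.

The labels and $K$ determine $T$ and $T'$. Taking the expectation of (5.1) and summing over $T'$, we obtain
$$1\ge\sum_{K,T}w(K)\beta^{|T|}\,\mathbb E\big\{1_{I(K,T)}(1+\beta)^{|\mathcal Z\setminus T|}\big\}.$$
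Now use $(1+\beta)^{|\mathcal Z\setminus T|}\ge2^{-|T|}(1+\beta)^{|\mathcal Z|}$, Harris' inequality, and Lemma A.1 at the parameter $p_1$. This yields
$$\sum_{K,T}w(K)(\beta/2)^{|T|}\,\mathbb P\{I(K,T)\}\,e^{c\Phi(|K|)}\le2.$$
Together with (5.2), it shows that
$$\mathbb E\sum_{K\ \Lambda^c\text{-important}}\exp\{c\Phi(|K|)-C|\partial_\omega K|\}\le2.\tag{5.3}$$

Set $c_0:=c/(2C)$, and suppose that a subset of $\Lambda$ witnesses that $o$ is $n$-enclosed. Enlarge it to a maximal $\omega$-connected subset of $\Lambda$ with no more open boundary edges. The enlarged set is $\Lambda^c$-important. Since $\Phi$ is nondecreasing, it contributes at least $e^{c\Phi(n)/2}$ to the sum in (5.3). Apply Markov's inequality and let $\Lambda\uparrow V$. □

A long neck consists of many pieces, each of which is nearly a finite cluster. Different pieces may share closed boundary edges, so their probabilities do not multiply. The next lemma shows that their costs still add up in a weaker form.

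A *decomposition* is a finite collection of disjoint, finite, $\omega$-connected sets $K_1,\dots,K_m$, called *pieces*, whose union is $\omega$-connected and contains $o$. We write $n_i:=|K_i|$ and $b_i:=|\partial_\omega K_i|$.

LEMMA 5.2. *Assume (2.6). There are $c,C$ such that*
$$\mathbb E_p\sum_{\text{decompositions}}\exp\Big\{\sum_i\big[c\,n_i^{3/4}-C(1+b_i)\ln(1+n_i)\big]\Big\}\le2.\tag{5.4}$$

PROOF. A *pattern* $\mathsf P$ is a collection of pieces together with states of all edges meeting them that make it a decomposition. The left side of (5.4) is a sum over patterns. Let $O$ be the set of open edges in $\bigcup_i\partial K_i$. The probability of $\mathsf P$ is $(p/(1-p))^{|O|}q(\mathsf P)$, where $q(\mathsf P)$ is the probability of the same states with $O$ closed. Note that $|O|\le\sum_ib_i$.

We construct a random procedure that, given a short input, produces $\mathsf P$ with probability much larger than $q(\mathsf P)$.

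*Selection of pieces.* For a set $J$ of indices, let $e(J)$ be the number of edges of $G$ that join two different pieces indexed by $J$. Put each $i$ into $J$ independently with probability $\alpha_i:=\varepsilon n_i^{-1/8}$. The mean of $\sum_{j\in J}n_j^{7/8}$ is $\varepsilon\sum_in_i^{3/4}$. Since $2\alpha_i\alpha_j\le\alpha_i^2+\alpha_j^2$, the mean of $e(J)$ is at most $d\varepsilon^2\sum_in_i^{3/4}$.

Lemmas 2.3 and 5.1 give $\mathbb P_p\{|\mathcal C(o)|=n\}\le2e^{-cn^{7/8}}$. For a small fixed $\varepsilon$, we can therefore choose $J$ with
$$\frac{(1-p)^{e(J)}}{\prod_{j\in J}\mathbb P_p\{|\mathcal C(o)|=n_j\}}\ge2^{-m}\exp\Big\{c\sum_in_i^{3/4}\Big\}.\tag{5.5}$$
The pieces indexed by $J$ will be called *planted*.

*The procedure.* Fix an ordering of the edges of $G$. A piece is first inactive, then active, then finished. It is activated at a specified vertex. At that moment the procedure reads the next *record* of its input, which states the size of the piece and whether it is planted.

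A planted piece is drawn at once, as the cluster of its starting vertex in an independent percolation conditioned to have the stated size. All edges meeting it are then regarded as decided. For any other piece, only the starting vertex is discovered.

Initially one piece is activated at $o$. In each step the smallest active piece acts, with ties broken by the order of activation.

(a) Suppose that the piece is not planted and has not yet examined all edges meeting its discovered vertices. Let $[x,y]$ be the first unexamined one, with $x$ discovered. If the record marks this step as an *interruption*, a new piece is activated at $y$. Otherwise the edge is examined. Its state is drawn with a $p$-coin unless it has already been decided, and $y$ is discovered if it is open.

(b) In all other cases the piece is finished. Its record lists the edges of $O$ in its boundary, and marks those at whose outer endpoint a new piece is activated.

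When no piece is active, the procedure outputs the pattern it has found, with the listed edges $O$ declared open. If the input is inconsistent with the run, there is no output.

Given $\mathsf P$, consider the run in which all draws agree with $\mathsf P$ with $O$ closed. Choose the input so that, in (a) and (b), a new piece is activated exactly when the endpoint in question belongs to an inactive piece of $\mathsf P$. Every piece is then activated once, because the union of the pieces is connected through $O$. No coin is tossed for an edge that meets a planted piece. Each other edge of the pattern is tossed once, while an edge between two planted pieces is drawn twice. So this run has probability $q(\mathsf P)$ times the left side of (5.5).

*The number of interruptions.* Let $q_i$ be the number of interruptions made by $K_i$ in this run. Fix an integer $s\ge0$, and call a piece *large* if $n_i\ge2^s$ and *small* otherwise. We claim that
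$$\sum_{i\text{ large}}q_i\le\sum_{i\text{ large}}(1+b_i).\tag{5.6}$$

We may assume that a large piece exists. Each large piece is activated only once. Divide the small pieces into classes connected by edges of $O$. Every class is joined by an edge of $O$ to a large piece, so there are at most $\sum_{i\text{ large}}b_i$ classes.

When a large piece acts, no small piece is active. By rule (b), each class is then entirely finished or entirely inactive. Thus interruptions by large pieces enter each class at most once. This proves (5.6). Summing it over $s$ gives
$$\sum_iq_i\ln(1+n_i)\le C\sum_i(1+b_i)\ln(1+n_i).\tag{5.7}$$

*Summation.* The piece $K_i$ acts at most $2dn_i+1$ times. Its record can be written with at most $C(1+b_i+q_i)$ positive integers, each at most $Cn_i$. These give its size, whether it is planted, the numbers $q_i$ and $b_i$, the steps that are interruptions, and the ranks and marks of its boundary edges in $O$.

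Give a word $(a_1,\dots,a_k)$ of positive integers the weight $\prod_j(4a_j^2)^{-1}$. The weights of all words sum to less than $2$. By (5.7), the input chosen for $\mathsf P$ has weight at least
$$\exp\Big\{-C\sum_i(1+b_i)\ln(1+n_i)\Big\}.$$
For a fixed input, different outputs are mutually exclusive. Hence the sum over $\mathsf P$ of this weight times the probability of its run is at most $2$. Insert (5.5), and absorb $2^m$ and $(p/(1-p))^{|O|}$ into the constant $C$. This gives (5.4). □

LEMMA 5.3. *Assume (2.6). For all $n\ge1$ and $\ell>0$,*
$$\mathbb P_p\{o\text{ is $(n,\ell)$-resistive}\}\le C\exp\{-c\ell+C\sqrt n\ln(1+n)\}.\tag{5.8}$$

PROOF. Let $S$ witness that $o$ is resistive, with resistance $R>\ell$. Let $u$ be the voltage of the unit current from $o$ to $S^c$, so that $u(o)=R$ and $u=0$ off $S$. Along an open edge, $u$ changes by at most $1$.

For $0<t<R$, the set $\{u>t\}$ contains $o$ and is $\omega$-connected by the maximum principle. Let $b(t)\ge1$ be the number of its open boundary edges. The voltage drops along these edges sum to $1$, so the Cauchy–Schwarz inequality gives
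$$b(t)^2\le\sum_{[x,y]\in\partial_\omega\{u>t\}}\frac1{|u(x)-u(y)|}.\tag{5.9}$$

Let $A\ge2$ be a large constant and $k:=\lfloor R/A\rfloor$. We may assume $k\ge2$, since (5.8) is trivial for bounded $\ell$. For $0\le j<k$, let $V_j$ be the number of vertices with $jA<u\le(j+1)A$. Integrate (5.9) over $t\in\,]jA,(j+1)A-1[$. Each edge contributes at most $1$, and it contributes only if its upper endpoint is counted in $V_j$. So this interval contains a level $t_j$ with
$$1\le b(t_j)^2\le2dV_j/A.\tag{5.10}$$

Put $t_k:=\infty$ and $W_j:=\{t_j<u\le t_{j+1}\}$. The $\omega$-components of $W_0,\dots,W_{k-1}$ form a decomposition. For $1\le j<k$, set $m_j:=|W_{j-1}|+|W_j|$. Then $m_j\ge V_j\ge1$, and subadditivity of the power $3/4$ gives
$$\sum_in_i^{3/4}\ge\frac12\sum_{j=1}^{k-1}m_j^{3/4}.$$

Every piece has $b_i\ge1$. Each open boundary edge of a piece in $W_j$ crosses level $t_j$ or level $t_{j+1}$. Using (5.10) and $\sqrt m\ln(1+m)\le Cm^{3/4}$, we get
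$$\begin{aligned}\sum_i(1+b_i)\ln(1+n_i)&\le2b(t_0)\ln(1+n)+4\sum_{j=1}^{k-1}b(t_j)\ln(1+m_j)\\&\le C\sqrt n\ln(1+n)+CA^{-1/2}\sum_{j=1}^{k-1}m_j^{3/4}.\end{aligned}$$
For $A$ large enough, the exponent of this decomposition in (5.4) is therefore at least $c(k-1)-C\sqrt n\ln(1+n)$. Markov's inequality completes the proof. □

## APPENDIX

We prove here the two auxiliary percolation estimates, so that the paper does not depend on the precise formulations in their sources. The first is a version of the main step of [8].

LEMMA A.1. *Let $p\in\,]p_c,1[$ and $\beta\in\,]0,1]$. There is $c>0$ with the following property. Let $\Lambda$ be finite and let $K\subset\Lambda$ be nonempty and connected. Let $Z$ be the number of edges from $K$ to vertices that are joined to $\Lambda^c$ by an open path avoiding $K$. Then*
$$\mathbb E_p(1+\beta)^Z\ge\tfrac12e^{c\Phi(|K|)}.\tag{A.1}$$

PROOF. Choose $p_0>p_c$ and $\varepsilon>0$ with $p_0+2\varepsilon\le p$. Since $Z$ is increasing, we may replace $\omega$ by the union of independent configurations $\omega_0,\omega_1,\omega_2$ with parameters $p_0,\varepsilon,\varepsilon$. Choose successively $\eta>0$ and integers $k,r$ such that
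$$(1-3\eta)(1+\beta)\ge1+\beta/2,\qquad(1-\varepsilon)^k\le\eta,\qquad\mathbb P_{p_0}\{B_r(o)\cap\mathcal I=\emptyset\}\le\eta^2(1-p_0)^k.$$
Let $\alpha>0$ be the probability that all edges inside a ball of radius $r+1$ are $\omega_2$-open. Put $N:=\lfloor\Phi(|K|)/(3d|B_{2r+2}|)\rfloor$.

Starting from $X=\Lambda^c$, we grow a set $X\subset V\setminus K$ in $N$ steps. Write $U:=\Lambda\setminus(K\cup X)$. We maintain two properties:

- every vertex of $X$ is joined to $\Lambda^c$ by an open path avoiding $K$;
- neither $\omega_0$ inside $U$ nor $\omega_1$ on the edges meeting $U$ has been revealed.

A step is idle, succeeds or fails, and we stop after a failure. Once $X$ contains $N$ neighbors of $K$, all remaining steps are declared successful. We describe a step before that time, with probabilities conditioned on the past.

For $A\subset U$, let $\mathcal C_0(A)$ be the set of vertices joined to $A$ by $\omega_0$-open paths in $U$. If $B_x:=B_r(x)$ lies in $U$, define the increasing events
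$$\mathcal T_x:=\{\mathcal C_0(B_x)\text{ contains a neighbor of }K\},\qquad\mathcal S_x:=\{\text{at least $k$ edges join }\mathcal C_0(B_x)\text{ to }X\}.$$
If both fail, fewer than $k$ edges lead from $\mathcal C_0(B_x)$ out of $U$. Complete $\omega_0$ outside $U$ by an independent percolation. With probability at least $(1-p_0)^k$ these edges are all closed, and then $B_x$ meets no infinite cluster. Harris' inequality and the choice of $r$ give
$$\mathbb P\{\mathcal S_x^c\}\,\mathbb P\{\mathcal T_x^c\}\le\mathbb P\{\mathcal S_x^c\cap\mathcal T_x^c\}\le\eta^2.\tag{A.2}$$

Call $x$ *inner* if $\operatorname{dist}(x,K)\le r+1$, or if $B_x\subset U$ and $\mathbb P\{\mathcal T_x\}\ge1-\eta$. The inner vertices form a finite set containing $K$. So at least $\Phi(|K|)/d$ vertices are not inner but have an inner neighbor.

By the choice of $N$, one such vertex $y$ has a ball $B:=B_{r+1}(y)$ that is disjoint from the balls used in earlier steps and contains no neighbor of $K$ belonging to $X$. Let $x$ be an inner neighbor of $y$. Note that $B\cap K=\emptyset$.

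Reveal $\omega_2$ inside $B$. Unless all these edges are open, the step is idle. If they are open, reveal $\mathcal C_0:=\mathcal C_0(B\setminus X)$, and reveal $\omega_1$ on the edges between $\mathcal C_0$ and $X$. The step succeeds if both of the following hold.

(a) The set $\mathcal C_0$ contains a neighbor of $K$.

(b) The ball $B$ meets $X$, or one of the revealed edges between $\mathcal C_0$ and $X$ is $\omega_1$-open.

In that case we add $\mathcal C_0$ to $X$. Both properties are preserved, and $X$ gains a new neighbor of $K$.

If $\operatorname{dist}(x,K)\le r+1$, then $B$ contains a neighbor of $K$, which is not in $X$, and (a) is certain. Otherwise $B_x\subset B\setminus X$, and (a) has probability at least $1-\eta$.

If $B$ misses $X$, then $B_y\subset U$. Since $y$ is not inner, (A.2) gives $\mathbb P\{\mathcal S_y\}\ge1-\eta$. Hence (b) has probability at least $1-2\eta$. A step that is not idle thus succeeds with probability at least $1-3\eta$.

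Let $M_j$ be zero if one of the first $j$ steps fails. Otherwise let it be $(1+\beta)^{s_j}$, where $s_j$ is the number of successes among them. Each step multiplies the conditional mean of $M_j$ by at least
$$1-\alpha+\alpha(1-3\eta)(1+\beta)\ge1+\alpha\beta/2.$$
Since $M_N\le(1+\beta)^Z$, we obtain $\mathbb E_p(1+\beta)^Z\ge(1+\alpha\beta/2)^N$, which implies (A.1). □

The second estimate and its proof come from [9].

LEMMA A.2. *Let $p\in\,]p_c,1[$, let $K$ be finite and connected, and let $a\in K$. With probability at least $e^{-C|\partial K|}$, the cluster of $a$ inside $K$ has at least $\theta|K|/4$ vertices.*

PROOF. All connections in this proof are inside $K$. Let $L$ be the set of vertices of $K$ that meet $\partial K$. Every $x\in K$ satisfies $\mathbb P_p\{x\leftrightarrow L\}\ge\theta$.

Start with $A_1:=\{a\}$. Suppose that some $x\in K$ has $\mathbb P_p\{x\leftrightarrow A_j\}<\theta/2$. Since $K$ is connected, we can choose such a vertex $x_{j+1}$ next to one for which this probability is at least $\theta/2$. Harris' inequality then gives $\mathbb P_p\{x_{j+1}\leftrightarrow A_j\}\ge p\theta/2$. Put $A_{j+1}:=A_j\cup\{x_{j+1}\}$ and continue as long as possible, ending with $A_k$.

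Each event $\{x_{j+1}\leftrightarrow L,\ x_{j+1}\not\leftrightarrow A_j\}$ has probability at least $\theta/2$. Those that occur yield distinct clusters meeting $L$, so $k-1\le2|L|/\theta$. By Harris' inequality, $A_k$ lies in a single cluster with probability at least $(p\theta/2)^{2|L|/\theta}$.

Every vertex of $K$ is connected to $A_k$ with probability at least $\theta/2$. So, with probability at least $\theta/4$, at least $\theta|K|/4$ vertices are. One more application of Harris' inequality finishes the proof, because $1\le|L|\le|\partial K|$. □
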